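\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}
\newtheorem*{example}{Running Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gs}{\mathcal{G}^s}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\CF}{\mathcal{CF}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Forb}{\mathrm{Forb}}

\title{A Short Proof of the Characterization of Adjustment\\
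in Summary Causal Graphs of Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yvernes, Devijver and Gaussier characterized when the total effect of several interventions in a time series can be obtained by adjustment from the summary causal graph alone. We give a short proof of their characterization. It works in one graph that contains all candidate graphs. Adjustment fails exactly when, in this graph, some child of an intervention leads both to the outcome and back to an intervention. This condition can be tested in linear time. The argument extends to consistency through time, where a single explicit configuration becomes identifiable.
\end{abstract}

\section{Introduction}

When an intervention cannot be carried out, its effect has to be computed from observations, and the usual tool is adjustment on a set of covariates. Choosing this set requires a causal graph. For time series, one often knows which series influence which, but not with what delay. This knowledge forms a summary causal graph (SCG). An SCG stands for infinitely many full time causal graphs (FTCGs), and the adjustment set must be valid in all of them at once.

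\citet{YDG} solved this problem under causal sufficiency. Their main theorem states that a common adjustment set exists if and only if no FTCG contains a collider-free backdoor path inside a certain set $\NC$ of non-conditionable variables. They turn this condition into a pseudo-linear algorithm, with and without consistency through time. The whole development takes fourteen lemmas and six algorithms. Much of it serves to compute $\NC$, which is hard because paths taken from different FTCGs may be incompatible.

We show that $\NC$ never has to be computed. An explicit subset of it suffices, and the two sets coincide whenever adjustment is possible. More precisely:
\begin{itemize}
\item We prove the main theorem from two short lemmas. The same proof yields an equivalent condition that mentions neither $\NC$ nor the class of FTCGs (Theorem~\ref{th:main}).
\item We test this condition in linear time (Theorem~\ref{th:algo}).
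\item With one more lemma, we obtain both results under consistency through time (Theorem~\ref{th:ctt}). This also corrects the original test when that assumption is read as stationarity.
\end{itemize}
Theorem~\ref{th:main} contains Theorem~1 of \citet{YDG}. Theorems~\ref{th:algo} and~\ref{th:ctt} replace their Theorems~2 and~3 by a different and faster procedure; we do not analyze their pseudo-code. None of their lemmas is assumed.

Section~\ref{sec:sota} reviews earlier work and Section~\ref{sec:context} fixes the setting. Sections~\ref{sec:main} and~\ref{sec:ctt} state the results, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the Supplementary Material, where Appendix~\ref{app:main} contains the entire proof of the main theorem.

\begin{example}
We borrow the thermoregulation model used by \citet{YDG}. The series are the temperatures outside ($O$) and in the kitchen ($K$), living room ($L$), bathroom ($B$) and office ($Y$). The SCG has the edges $K\rightleftarrows L\rightleftarrows B$ and $L\to Y$, edges from $O$ to $K$, $L$ and $B$, and all self-loops. The outcome is $Y_t$. Scenario~1 intervenes on $L$ and $B$ at times $t-1$ and $t$, and Scenario~2 at time $t-1$ only.
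\end{example}

\section{State of the Art}\label{sec:sota}

For a known directed acyclic graph (DAG), the backdoor criterion of \citet{Pearl} was extended to a complete adjustment criterion by \citet{SVR} and \citet{PTKM}, with efficient algorithms by \citet{ZLT}. If the outcome descends from the interventions, an adjustment set exists exactly when no intervention descends from a non-intervened vertex of a proper causal path (\citealp[Corollary~27]{PTKM}; see also \citealp{Witte}). For a single intervention, one may then adjust on all non-forbidden vertices \citep[Lemma~17]{SuHenckel}. Our condition is the analogue of the first result in a graph with cycles, and our Lemma~\ref{lem:pivot}(b) is an analogue of the second. These results do not settle the present problem, since FTCGs that each admit an adjustment set need not share one.

For SCGs, \citet{Assaad} gave identifiability conditions for one intervention under consistency through time. \citet{Belciug} restated them more simply, using strongly connected components, again for one intervention. Both papers contain an exceptional case, with lag one and a cycle of length two, which our condition (E) generalizes. Multiple interventions are treated by \citet{YADG} for the backdoor criterion and by \citet{YDG} for the adjustment criterion. We know of no other proof of the latter result.

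We reuse several ideas. The \emph{unfolded graph}, which gathers all graphs compatible with an abstraction, is used for cluster DAGs by \citet{YCDAG}, whose name for it we keep. From \citet{YDG} we take the easy implication of the main theorem, the completion of a subgraph by lagged edges, the splicing of two directed paths into a backdoor path, and the backward search by latest time. What we add is the reduction to the sets $\N$ and $\F$ below, and the ordering argument of Lemma~\ref{lem:order}.

\section{Context}\label{sec:context}

\subsection{Notations and Elementary Notions}

All graphs are directed. A \emph{path} consists of distinct vertices, with one chosen edge, of either direction, between consecutive ones. Every vertex is its own ancestor and descendant, and $\Anc$ and $\Desc$ denote the corresponding sets. We write $A\rightsquigarrow B$ if there is a directed walk with at least one edge from $A$ to $B$. Cycles are directed, and self-loops count as cycles. The graph $\mathcal H\setminus\X$ is obtained by deleting the vertices of $\X$.

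A path from a set $\X$ to a vertex $Y$ is \emph{proper} if no vertex after the first is in $\X$. It is \emph{causal} if all its edges point towards $Y$, and \emph{backdoor} if its first edge points to its first vertex. An inner vertex is a \emph{collider} if both adjacent edges point to it. A set \emph{blocks} the path if it contains an inner non-collider, or if there is a collider of which it contains no descendant.

\begin{definition}[Adjustment criterion]
In a DAG $\G$, let $\Forb(\X,Y,\G)$ be the set of descendants of the vertices outside $\X$ that lie on proper causal paths from $\X$ to $Y$. A set $\Z$ disjoint from $\X\cup\{Y\}$ satisfies the \emph{adjustment criterion} if it avoids $\Forb(\X,Y,\G)$ and blocks every proper non-causal path from $\X$ to $Y$.
\end{definition}

In a finite DAG, this criterion holds if and only if
\begin{equation}\label{eq:adj}
P(y\mid \mathrm{do}(\mathbf x))=\sum_{\mathbf z}P(y\mid \mathbf x,\mathbf z)\,P(\mathbf z)
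\end{equation}
for all positive distributions compatible with the DAG \citep{SVR,PTKM}. Since our graphs are infinite, we also check \eqref{eq:adj} directly in Appendix~\ref{app:remarks}.

\subsection{Causal Graphs in Time Series}

Let $\V$ be a finite set of series and $\V^f=\{A_s: A\in\V,\ s\in\mathbb Z\}$. An \emph{FTCG} is a DAG on $\V^f$ all of whose edges $A_s\to B_u$ satisfy $s\le u$. Such an edge is \emph{lagged} if $s<u$ and \emph{instantaneous} otherwise. The \emph{SCG} of an FTCG is the graph on $\V$ in which $A\to B$ whenever some $A_s\to B_u$ is an edge. We fix an SCG $\Gs=(\V,\mathcal E)$, and call \emph{candidates} the FTCGs whose SCG is $\Gs$.

\subsection{Problem Setup}

Fix a set of interventions $\X=\{X^1_{t_1},\dots,X^n_{t_n}\}$ and an outcome $Y_t\notin\X$. As in \citet{YDG}, all $t_i\le t$, every $X^i$ is an ancestor of $Y$ in $\Gs$, and $X^i\rightsquigarrow Y$ for some $i$.\footnote{The last condition only excludes interventions that all bear on past values of $Y$ while $Y$ lies on no cycle. There is then no causal path at all. The original proof also excludes this case, since it uses $Y_t\in\CF$.}

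\begin{definition}
A \emph{common adjustment set} is a set that satisfies the adjustment criterion for $(\X,Y_t)$ in every candidate. The effect is \emph{identifiable by common adjustment} if such a set exists. The \emph{common forbidden set} and the \emph{non-conditionable set} are
\[
\CF=\bigcup_{\G\text{ candidate}}\Forb(\X,Y_t,\G),\qquad \NC=\CF\setminus\X .
\]
\end{definition}

\begin{problem}
Characterize identifiability by common adjustment, and decide it from $\Gs$, $\X$ and $Y_t$.
\end{problem}

\section{Identifiability by Common Adjustment}\label{sec:main}

Consistency through time is not assumed in this section. The proofs are in Appendix~\ref{app:4}.

\subsection{Necessary and Sufficient Condition Based on the Unfolded Graph}

\begin{definition}
The \emph{unfolded graph} $\U$ has vertex set $\V^f$, and has the edge $A_s\to B_u$ whenever $A\to B$ in $\Gs$ and $s\le u$. An \emph{entry point} is a vertex of $\Anc(Y_t,\U\setminus\X)$ that has an intervention as a parent in $\U$. With $\M$ the set of entry points, we put
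\[
\N=\Desc(\M,\U\setminus\X),\qquad \F=\M\cap\Anc(\X,\U).
\]
\end{definition}

Every candidate is a subgraph of $\U$, but $\U$ itself may have cycles. The set $\F$ consists of the entry points that feed back into the interventions.

\begin{theorem}\label{th:main}
The following statements are equivalent.
\begin{enumerate}
\item The effect is identifiable by common adjustment.
\item No candidate contains a collider-free backdoor path from an intervention to $Y_t$ whose vertices after the first all lie in $\NC$.
\item $\F=\emptyset$.
\end{enumerate}
When they hold, $\NC=\N$, the set $\Z=\V^f\setminus(\NC\cup\X)$ is a common adjustment set, and the effect is given by \eqref{eq:adj}.
\end{theorem}

\begin{proof}[Proof Sketch]
Every tree in $\U$ lies in a candidate, which gives $\N\subseteq\NC$. A vertex of $\F$ has directed paths through $\N$ to $Y_t$ and to an intervention, and these splice into a path that cannot be blocked. If $\F=\emptyset$, take a proper non-causal path and the last vertex from which an arrow points back towards its start. Either this vertex is outside $\N$ and blocks the path, or its arrows lead to a collider that does.
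\end{proof}

\begin{example}
In Scenario~1, the entry points are $Y_{t-1}$ and $Y_t$. Neither is an ancestor of an intervention, so the effect is identifiable. In Scenario~2, the path $L_{t-1}\to K_{t-1}\to L_t\to Y_t$ makes $K_{t-1}$ an entry point. It is also a parent of $L_{t-1}$ in $\U$, so no common adjustment set exists.
\end{example}

The original proof of $2\Rightarrow1$ takes for granted that $\CF$ is closed under descendants in every candidate. This can fail. For the SCG $D\leftarrow X\rightleftarrows Y$ and $\X=\{X_t\}$, some candidate contains $Y_t\to X_t\to D_t$, yet $Y_t\in\CF$ and $D_t\notin\CF$. Working with $\N$ removes the need for this claim.

\subsection{A Linear-Time Test}

Membership in $\F$ is governed by three numbers per series $W$:
\begin{align*}
\ell(W)&=\min\{t_i: X^i\to W\text{ in }\Gs\},\\
a(W)&=\max\{u: W\to B\text{ in }\Gs\text{ and }B_u\in\Anc(Y_t,\U\setminus\X)\text{ for some }B\},\\
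b(W)&=\max\{t_i: W\rightsquigarrow X^i\text{ in }\Gs\},
\end{align*}
with $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. Let $I(W)$ be the set of times $s$ with $\ell(W)\le s\le\min(a(W),b(W))$. Only $a$ requires more than standard reachability in $\Gs$.

\begin{algo}[Computation of $a$]\label{alg}
Start with all series unlabelled and $Y$ in a queue. For $u=t,t-1,\dots$, as long as the queue is nonempty at the start of the round, remove its elements $B$ one at a time:
\begin{itemize}
\item if $B_u\in\X$, \emph{postpone} $B$ to the queue of round $u-1$;
\item otherwise \emph{expand} $B_u$: give the label $u$ to every unlabelled parent of $B$ in $\Gs$, and add these parents to the current queue.
\end{itemize}
Return the labels, with $-\infty$ for unlabelled series.
\end{algo}

\begin{theorem}\label{th:algo}
The set $\F$ consists of the vertices $W_s\notin\X$ with $s\in I(W)$, together with $Y_t$ if $\ell(Y)\le t\le b(Y)$. Identifiability by common adjustment can be decided in time $O(|\V|+|\mathcal E|+n)$, with unit cost for operations on time indices.
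\end{theorem}

\begin{example}
In Scenario~2, $\ell(K)=b(K)=t-1$ and $a(K)=t$, so $K_{t-1}\in\F$. In Scenario~1, $L$ is postponed twice. This gives $a(K)=t-2$ and $I(K)=\emptyset$.
\end{example}

\section{With Consistency Through Time}\label{sec:ctt}

\citet{YDG} ask that causal relations keep their direction over time, and they identify this requirement with causal stationarity \citep{Runge}. The two formulations differ slightly, so we treat both.

\begin{assumption}[Consistency through time]
The candidates are restricted to one of the following classes.
\begin{itemize}
\item \emph{Stationary} candidates: the edge set is invariant under time shifts.
\item \emph{Direction-consistent} candidates: there are no two edges $A_s\to B_s$ and $B_u\to A_u$.
\end{itemize}
\end{assumption}

Identifiability and $\NC$ now refer to the restricted class, while $\U$, $\N$ and $\F$ are unchanged. Let $\Sc$ be the strongly connected component of $Y$ in $\Gs$. Consider the configuration
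\begin{equation}\tag{E}
\F=\{Y_{t-1}\},\qquad b(Y)=t-1,\qquad Y\text{ has exactly one child }C\text{ in }\Sc,\qquad C_{t-1}\in\X .
\end{equation}

\begin{theorem}\label{th:ctt}
For stationary candidates, Theorem~\ref{th:main} holds with statement~3 replaced by
\begin{enumerate}
\item[$3'$.] $\F=\emptyset$, or (E) holds.
\end{enumerate}
The same is true for direction-consistent candidates, provided (E) also requires $Y\rightleftarrows C$ to be the only cycle through $Y$. In both cases, identifiability can be decided in time $O(|\V|+|\mathcal E|+n)$.
\end{theorem}

The proof is in Appendix~\ref{app:5}. To see that the two classes differ, take the SCG $Y\to C\to B\to Y$ and $\X=\{C_{t-1},B_{t-1}\}$, for which (E) holds. The only path that could violate statement~2 is
\[
C_{t-1}\leftarrow Y_{t-1}\to C_t\to B_t\to Y_t .
\]
It fits in a direction-consistent candidate. It fits in no stationary one, because its instantaneous edges would form a cycle. Condition 2(b)ii in Lemma~4 of \citet{YDG} is satisfied here, so their test reports non-identifiability. That answer is correct for direction-consistent candidates, but not for stationary ones.

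\section{Conclusion}\label{sec:conclusion}

Common adjustment in an SCG fails for the same reason as adjustment in a DAG: a mediator feeds back into the interventions. It suffices to look for this feedback in the unfolded graph. Doing so proves the characterization of \citet{YDG} and gives a linear-time test, and consistency through time changes the answer only in configuration (E). Like the original results, ours concern a single outcome under causal sufficiency, and do not address identification by formulas other than adjustment.

\newpage
\appendix
\begin{center}\Large Supplementary Material\end{center}

\section{Proofs of Section~\ref{sec:main}}\label{app:4}

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

A \emph{pivot} of a subgraph $\mathcal H$ of $\U$ is a vertex of
\[
\N\cap\Anc(Y_t,\mathcal H\setminus\X)\cap\Anc(\X,\mathcal H).
\]
Every vertex of $\F$ is a pivot of $\U$. Conversely, every pivot descends in $\U\setminus\X$ from an entry point, and this entry point belongs to $\F$. We use three elementary facts.
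\begin{itemize}
\item[(F1)] \emph{Every acyclic subgraph of $\U$ lies in a candidate.} Add all edges of $\U$ of lag one. They realize every edge of $\Gs$, and no cycle can use a lagged edge.
\item[(F2)] \emph{A directed path of $\U$ that starts in $\N$ stays in $\N$ until it meets an intervention.} This follows from the definition of $\N$.
\item[(F3)] \emph{$Y_t\in\N$.} Lift a walk $X^i\rightsquigarrow Y$ to $\U$, starting at $X^i_{t_i}$ and continuing at time $t$. The vertex that follows its last intervention is an entry point.
\end{itemize}

\begin{lemma}\label{lem:N}
$\N\subseteq\NC$.
\end{lemma}

\begin{proof}
Let $D\in\N$ descend from the entry point $R$ in $\U\setminus\X$. In $\U\setminus\X$, take a tree directed away from $R$ that contains $Y_t$ and $D$, and add an edge from an intervention to $R$. The result is a tree, so it lies in a candidate by (F1). In that candidate, $R$ is on a proper causal path and $D$ descends from $R$.
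\end{proof}

\begin{lemma}\label{lem:pivot}
(a) If a subgraph $\mathcal H$ of $\U$ has a pivot, then it contains a collider-free backdoor path from an intervention to $Y_t$ whose vertices after the first lie in $\N$.

(b) If a candidate $\G$ has no pivot, then $\Forb(\X,Y_t,\G)\subseteq\N$, and $\Z=\V^f\setminus(\N\cup\X)$ satisfies the adjustment criterion in $\G$.
\end{lemma}

\begin{proof}
(a) From the pivot, take a directed path $p$ to $Y_t$ that avoids $\X$, and a directed path $q$ to an intervention, stopped at the first one. Follow $q$ backwards from its end until it first meets $p$, then follow $p$ to $Y_t$. By (F2), this path is as required.

(b) Let $\A=\N\cap\Anc(Y_t,\G\setminus\X)$. No vertex of $\A$ has an intervention among its descendants in $\G$, so (F2) gives
\begin{equation}\label{eq:closed}
\Desc(\A,\G)\subseteq\N .
\end{equation}
The second vertex of a proper causal path is an entry point and lies in $\A$. Hence $\Forb(\X,Y_t,\G)\subseteq\N$.

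Let $\pi$ be a proper non-causal path, and let $R\to\dots\to Y_t$ be its longest directed final segment, possibly with $R=Y_t$. Then $R$ is not the first vertex of $\pi$, and the edge before $R$ points away from $R$.
\begin{itemize}
\item If $R\notin\N$, then $R\ne Y_t$ by (F3). So $R$ is an inner non-collider in $\Z$.
\item If $R\in\N$, then $R\in\A$. Follow the arrows of $\pi$ from $R$ towards its start for as long as possible. By \eqref{eq:closed} we do not reach the intervention, so we stop at a collider. By \eqref{eq:closed} again, this collider has no descendant in $\Z$.
\end{itemize}
In both cases $\Z$ blocks $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
$1\Rightarrow2$. A common adjustment set avoids $\NC$. It therefore cannot block a path as in statement~2, although such a path is proper and non-causal.

$2\Rightarrow3$. If $\F\ne\emptyset$, apply Lemma~\ref{lem:pivot}(a) to $\U$. The resulting path lies in a candidate by (F1), and it violates statement~2 by Lemma~\ref{lem:N}.

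$3\Rightarrow1$. If $\F=\emptyset$, no candidate has a pivot. By Lemma~\ref{lem:pivot}(b), $\V^f\setminus(\N\cup\X)$ is a common adjustment set and $\CF\subseteq\N$. With Lemma~\ref{lem:N}, this gives $\NC=\N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:algo}}

Write $\mathcal D=\Anc(Y_t,\U\setminus\X)$ and let $W_s\notin\X$. By the definition of $\U$:
\begin{itemize}
\item $W_s$ has an intervention as a parent if and only if $s\ge\ell(W)$;
\item $W_s$ is an ancestor of an intervention if and only if $s\le b(W)$;
\item $W_s\in\mathcal D$ if and only if $W_s=Y_t$ or $s\le a(W)$.
\end{itemize}
This proves the description of $\F$. Given the three functions, we count the non-intervened vertices $W_s$ with $s\in I(W)$ by subtracting from $|I(W)|$ the number of interventions on $W$ in that interval. So it remains to compute $\ell$, $b$ and $a$ in linear time.

For $\ell$, record the earliest intervention on each series and scan the edges. For $b$, give each strongly connected component \citep{Tarjan} its latest intervention time, and propagate maxima backwards through the acyclic graph of components. Then $b(W)$ is the largest value among the components of the children of $W$.

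For $a$, we use Algorithm~\ref{alg}. Every expanded vertex is in $\mathcal D$, since it is $Y_t$ or a non-intervened parent of a vertex expanded before. Conversely, if $B_u\in\mathcal D$, then the series $B$ is expanded at some time $\ge u$. This is clear for $Y_t$. Any other $B_u$ has a child $C_v\in\mathcal D$ closer to $Y_t$, and by induction $C$ is expanded at a time $\ge v\ge u$. So $B$ is queued at a time $\ge u$, and it is not postponed past $u$ because $B_u\notin\X$. The label of $W$ is the latest time at which a child of $W$ is expanded, and therefore equals $a(W)$.

Each series is expanded at most once, except that $Y$ may be expanded twice. Each postponement uses a different intervention, so there are at most $n$ of them, and all rounds have $u\ge t-n$. To test $B_u\in\X$ in constant time, bucket the interventions with $t_i\ge t-n$ by time, and stamp their series at the start of the corresponding round. The total time is $O(|\V|+|\mathcal E|+n)$. \qed

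\subsection{Two Complements}\label{app:remarks}

\paragraph{The formula on an infinite time axis.}
Consider a structural causal model with independent noises, in which each variable is a function of the noises of its ancestors. Suppose that its graph $\G$ has no pivot, and take $\A$ and $\Z$ as in Lemma~\ref{lem:pivot}(b). The set $\A$ is finite, because its times lie between $\min_i t_i$ and $t$. A parent of $\A$ that is in $\N$ is in $\A$. Hence $Y_t=g(\X,\Z_0,\varepsilon_\A)$, where $\Z_0$ is the set of parents of $\A$ in $\Z$ and $\varepsilon_\A$ collects the noises of $\A$. By \eqref{eq:closed}, $\varepsilon_\A$ is independent of $(\X,\Z)$. No vertex of $\Z_0$ descends from an intervention, since it would then lie on a proper causal path and belong to $\N$. Under positivity, and with the sum read as an integral, both sides of \eqref{eq:adj} are therefore the law of $g(\mathbf x,\Z_0,\varepsilon_\A)$.

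\paragraph{The original test.}
The test that underlies Theorem~2 of \citet{YDG} rejects in two cases:
\begin{itemize}
\item[(i)] a series intervened at time $t$ is reached from $Y$ in $\Gs$ through series that meet $\NC$ by time $t$ or are intervened at time $t$;
\item[(ii)] the earliest vertex in $\NC$ of some series has nontrivial directed paths in $\U$ to $Y_t$ and to an intervention, both inside $\NC$ except for that intervention.
\end{itemize}
Its correctness also follows from Theorem~\ref{th:main}. If the effect is identifiable, then $\NC=\N$, and either case would give a pivot of $\U$. If it is not, then $\U$ has a pivot. A pivot equal to $Y_t$ gives (i). Any other pivot gives (ii), on starting its two paths from the earliest vertex of its series in $\NC$.

\section{Proofs of Section~\ref{sec:ctt}}\label{app:5}

For a strict total order $\prec$ on $\V$, let $\U_\prec$ consist of the lagged edges of $\U$ and its instantaneous edges $A_s\to B_s$ with $A\prec B$. This graph is a stationary candidate.\footnote{Each application below uses finitely many of its edges. So $\U_\prec$ may be truncated at a large lag if one requires every candidate to have bounded lags.} The next lemma takes the place of (F1). Parents are taken in $\U$.

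\begin{lemma}\label{lem:order}
Let $R=W_s\notin\X$ and $\R=\Desc(R,\U\setminus\X)$.

(a) Some $\U_\prec$ contains all edges of $\U$ from $\X$ to $R$ and satisfies $\Desc(R,\U_\prec\setminus\X)=\R$.

(b) If $R$ is a pivot of $\U$ but of no $\U_\prec$, then $W=Y$, $s<t$, and every parent of $Y_t$ in $\R$ is at time $t$.
\end{lemma}

\begin{proof}
For a series $A$, let $e(A)\in[s,\infty]$ be the first time at which it has a vertex in $\R$. When $e(A)$ is finite, let $\hat A$ be that vertex; in particular $\hat W=R$. Group the series into layers according to $e$. Order each layer by the distance from $R$ to $\hat A$ in $\U\setminus\X$, treating ties and the layer $e=\infty$ arbitrarily. Listing the layers by increasing or by decreasing $e$ gives two orders, and thus two graphs $\U_+$ and $\U_-$.

If $B_v$ has a parent $A_u\in\R$, then $e(A)\le u\le v$, so $\hat A\to B_v$ is an edge of $\U$. It is lagged unless $e(A)=v$. Therefore
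\begin{equation}\label{eq:kept}
\hat A\to B_v\ \text{ belongs to }\
\begin{cases}
\U_- & \text{if } e(B)<v,\\
\U_+ & \text{if } e(B)>v,\\
\text{both} & \text{if } u<v.
\end{cases}
\end{equation}

We claim that, in both graphs, $R$ reaches every $\hat B$ while avoiding $\X$. For $\hat B\ne R$, let $A_u$ precede $\hat B$ on a shortest path from $R$ in $\U\setminus\X$. Either $e(A)<e(B)$, and $\hat A\to\hat B$ is lagged, or $A_u=\hat A$ comes earlier in the same layer. In both cases $\hat A\to\hat B$ is in both graphs. The claim follows by induction on $e$, then on the distance.

(a) Take $\U_-$. Any vertex $B_v\in\R$ other than $\hat B$ has a parent in $\R$ and satisfies $e(B)<v$. It is reached by the claim and \eqref{eq:kept}. An instantaneous edge from $A_s\in\X$ to $R$ is kept, because $e(A)>s=e(W)$.

(b) Some intervention $B_v$ has a parent in $\R$, and $e(B)\ne v$. If $e(B)<v$, then $R$ is a pivot of $\U_-$, by the proof of (a) and \eqref{eq:kept}. So $e(B)>v$, and $R$ reaches $B_v$ in $\U_+$. Consequently $R$ does not reach $Y_t$ in $\U_+\setminus\X$. The claim then gives $e(Y)<t$, and \eqref{eq:kept} shows that no parent of $Y_t$ in $\R$ is earlier than $t$. A parent of $\hat Y$ in $\R$ would be such a vertex. Hence $\hat Y=R$.
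\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ctt}]
Both classes contain all the graphs $\U_\prec$. Applied to entry points, Lemma~\ref{lem:order}(a) therefore gives $\N\subseteq\NC$ for both. Statement~1 implies statement~2 as before. By Lemma~\ref{lem:pivot}(a), statement~2 implies that no candidate of the class has a pivot. By Lemma~\ref{lem:pivot}(b), this in turn implies statement~1, together with $\NC=\N$ and the validity of $\Z$. It remains to determine when no candidate of the class has a pivot.

Every intervened series is an ancestor of $Y$. So a directed walk from some $Y_s$ to $Y_t$, or to an intervention, only visits series of $\Sc$. If $Y$ lies on a cycle, then $b$ is constant on $\Sc$, and no series of $\Sc$ is intervened after time $b(Y)$.

\medskip\noindent\emph{Statement $3'$ excludes pivots in stationary candidates.}
This is clear if $\F=\emptyset$, so assume (E). Every directed walk from $Y_{t-1}$ to an intervention ends by time $b(Y)=t-1$. It therefore begins with the edge $Y_{t-1}\to C_{t-1}$, whose head is in $\X$. Since every pivot descends from $Y_{t-1}$ in $\U\setminus\X$, the only possible pivot is $Y_{t-1}$ itself. Its path to $Y_t$ must avoid $C_{t-1}$, and so must begin with $Y_{t-1}\to C_t$. A candidate with a pivot thus contains
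\begin{equation}\label{eq:forced}
C_{t-1}\leftarrow Y_{t-1}\to C_t\rightsquigarrow Y_t .
\end{equation}
Stationarity would add the edge $Y_t\to C_t$ and create a cycle.

\medskip\noindent\emph{If no $\U_\prec$ has a pivot, then statement $3'$ holds.}
Assume $\F\ne\emptyset$. By Lemma~\ref{lem:order}(b), every pivot of $\U$ is some $Y_s$ with $s<t$. Fix one, and define $\R$ from it. Then $Y$ lies on a cycle; let $Y\to C\to\dots\to Y$ be a shortest one. As $Y_t\in\N$ is not a pivot, we have $s\le b(Y)<t$.

By Lemma~\ref{lem:order}(b), no parent of $Y_t$ in $\R$ is earlier than $t$. So $Y$ has no self-loop. Moreover $b(Y)=t-1$, since otherwise following the cycle from $Y_s$ at time $t-1$ would give such a parent.

For every child $C'$ of $Y$ in $\Sc$, the vertex $C'_{t-1}$ is an intervention. Otherwise it would lie in $\N$, reach $Y_t$ through series of $\Sc$ at time $t$, and reach an intervention because $b(C')=t-1$. It would thus be a pivot outside the series $Y$.

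Now order the series as $C\prec\dots\prec Y$ along the cycle, followed by all the others. The path $Y_s\to C_t\to\dots\to Y_t$ lies in $\U_\prec\setminus\X$, so $Y_s$ has no intervention as a child in $\U_\prec$. In particular $Y_s\to C_{t-1}$ is not lagged, which means $s=t-1$. A second child $C'$ of $Y$ in $\Sc$ would lie off the shortest cycle. Then $Y\prec C'$, and $\U_\prec$ would contain $Y_{t-1}\to C'_{t-1}$, which is excluded. So $C$ is the only child. Since the pivot was arbitrary, $\F=\{Y_{t-1}\}$, and (E) holds.

\medskip\noindent\emph{Direction-consistent candidates.}
Only case (E) has to be revisited, and there a pivot forces \eqref{eq:forced}. If $Y\rightleftarrows C$ is the only cycle through $Y$, the last part of \eqref{eq:forced} is the edge $C_t\to Y_t$, which conflicts with $Y_{t-1}\to C_{t-1}$. Otherwise some cycle $Y\to C\to\dots\to Y$ has length at least three. Use it to form \eqref{eq:forced}, and complete this path as in (F1). The result is a direction-consistent candidate in which $Y_{t-1}$ is a pivot.

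\medskip\noindent\emph{Complexity.}
The proof of Theorem~\ref{th:algo} provides $\Sc$, $b$, the size of $\F$ and a membership test for $\F$, which decides (E). The additional requirement for direction-consistent candidates says that $Y$ cannot be reached from $C$ once the edge $C\to Y$, if present, is deleted. One more graph search decides this.
\end{proof}

\end{document}
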